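\documentclass[11pt,reqno,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{An elementary proof of rigidity for point source scattering\\ in an anisotropic acoustic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Keywords:} Inverse scattering; Point sources; Wave equation; Riemannian metric; Dirichlet principle.}
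\endgroup

\begin{abstract}
Let $g$ be a Riemannian metric on $\R^3$ which is Euclidean outside a ball. Chatterjee, Rakesh and Tushir showed
that if the waves generated by ten particular exterior point sources agree with the Euclidean waves on the boundary of
the ball, for a long enough time, then $g$ is Euclidean up to a diffeomorphism. We give a short proof of this theorem
based on conservation of energy, the maximum principle and integration by parts. It needs no ray geometry, propagation
of singularities or unique continuation. It applies to any finite set of sources not lying on a quadric, with an
observation time independent of $g$. We also recover their three companion theorems.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose an acoustic medium is homogeneous outside a bounded set, and sources and receivers may be placed only in the
homogeneous part. In a formally determined inverse problem one tries to identify the medium from its response to
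finitely many sources. The method of Bukhgeim and Klibanov \cite{BK81} treats such problems when the source excites the
whole medium at once. It was adapted in \cite{RS20} to exterior sources, for an unknown lower order coefficient.

When the velocity is unknown, the first question is one of rigidity: can a nontrivial medium respond exactly as the
homogeneous one does? For plane waves, Oksanen, Rakesh and Salo showed that it cannot, for Riemannian metrics in
\cite{ORS26a} and for Lorentzian metrics in \cite{ORS26b}. They compare more general pairs of media in
\cite{ORS26c}, \cite{ORS26d}, and these four articles survey the subject. Rigidity for point sources is due to
Chatterjee, Rakesh and Tushir \cite{CRT26}. Our purpose is to give a simpler proof of their result.

Let $B$ be the open unit ball in $\R^3$. Summing over repeated indices, we write
\[
\Ec := a_{ij}(x)\pa_i\pa_j + b_i(x)\pa_i, \qquad \Lc := \pa_t^2-\Ec .
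\]
We call $\Lc$ {\em admissible} if its coefficients are smooth and real, $A=(a_{ij})$ is symmetric and positive
definite, and $\Ec=\Delta$ outside $B$. Its metric is $g=A^{-1}$, and $g_{max}\geq 1$ is the supremum of the
eigenvalues of $g(x)$ over $\R^3$. We call an admissible $\Lc$ {\em symmetric} if
\[
\Ec = m^{-1}\pa_i (m\, a_{ij}\pa_j)
\]
for a smooth $m>0$ with $m=1$ outside $B$. This is so for the Laplace--Beltrami operator $\Ec=\Delta_g$, with
$m=\sqrt{\det g}$, and for $\Ec=\rho\Delta$, with $m=1/\rho$.

Given $p\in\R^3\setminus\Bbar$, put $r=|x-p|$ and let $U_p$ be the distributional solution of
\[
\Lc U_p = 4\pi H(t)\,\delta(x-p) \quad \text{on } \R^3\times\R, \qquad U_p=0 \quad\text{for } t<0,
\]
where $H$ is the Heaviside function. The hypothesis in all the theorems is that $U_p$ has Euclidean boundary values:
\begin{equation}\label{eq:data}
U_p = \frac{H(t-r)}{r} \qquad \text{on } \pa B\times(-\infty,T).
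\end{equation}
We say that a set {\em lies on no quadric} if no nonzero polynomial of degree at most two vanishes on it.
The main result is Theorem \ref{thm:g}.

\begin{theorem}[The $\rho$ problem]\label{thm:rho}
Let $\Lc=\pa_t^2-\rho\Delta$ be admissible, $p\in\R^3\setminus\Bbar$ and $T>|p|+1$. If \eqref{eq:data} holds then
$\rho=1$.
\end{theorem}

\begin{theorem}[The $g$ problem]\label{thm:g}
Let $\Lc=\pa_t^2-\Delta_g$ be admissible, let $\Pc\subset\R^3\setminus\Bbar$ be a finite set lying on no quadric, and
let $T>1+\max_{p\in\Pc}|p|$. If \eqref{eq:data} holds for every $p\in\Pc$, then $g=\Psi^*g_{Eucl}$ for a
diffeomorphism $\Psi$ of $\R^3$ which is the identity outside $B$. In particular, this applies for $T>1+2\sqrt2$ to
\[
\Pc_0 := \{2e_i\}_{i=1}^3\cup\{2(e_j+e_k)\}_{j<k}\cup\{e_1+2e_2,\ e_2+2e_3,\ e_3+2e_1,\ e_1+e_2+e_3\}.
\]
\end{theorem}

\begin{theorem}[The $A$ problem]\label{thm:A}
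Let $\Lc=\pa_t^2-a_{ij}\pa_i\pa_j$ be admissible, let $\Pc$ be as in Theorem \ref{thm:g}, and let
$T>4\sqrt{g_{max}}-1+\max_{p\in\Pc}|p|$. If \eqref{eq:data} holds for every $p\in\Pc$ then $A=I$.
\end{theorem}

\begin{theorem}[The conformal problem]\label{thm:conf}
Let $\Lc=\pa_t^2-\Delta_g$ be admissible with $g=\rho\,g_{Eucl}$, and let $p\in\R^3\setminus\Bbar$, $T>|p|+1$. If
\eqref{eq:data} holds then $\rho=1$.
\end{theorem}

These statements contain Theorems 1.1--1.4 of \cite{CRT26}, in the same order. There $\Pc=\Pc_0$, and the assumptions
on $T$ imply $T>|p|+3$ for each source $p$. For the $A$ problem they imply
$T>\sqrt{g_{max}}\,(|p|+3)\geq 4\sqrt{g_{max}}-1+|p|$.

As in \cite{CRT26}, the proof of Theorem \ref{thm:g} has two parts, but each is done differently.
\begin{itemize}
\item First one finds, for each source, a smooth solution $\alpha_p$ of the eikonal equation with
$\Delta_g\alpha_p^{-1}=0$. In \cite{CRT26} this takes the wave front set of $U_p$, a homology argument and conjugate
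point theory to exclude caustics, hyperbolic and elliptic unique continuation, and an energy estimate on a
characteristic region. We observe that, by conservation of energy, a pulse leaves $B$ completely. The logarithms of its
Laplace transforms then give a family of functions with the same boundary values and the same weighted Dirichlet
integral, one of which is harmonic for that weight. By Dirichlet's principle they all coincide, and this forces the
eikonal equation.
\item Then one assembles the isometry. In \cite{CRT26} this is a chain of identities for inner products of gradients,
combined with elliptic unique continuation. We observe that, at a fixed $x$, the eikonal equation for $\alpha_p^2$ is a
quadratic equation in $p$. It holds on $\Pc$, hence identically, and its leading coefficients say that $\Psi$ is an
isometry.
\end{itemize}

Several ideas are borrowed. The properties required of $\alpha_p$, the identity $\Ec\alpha_p^2=6$, the use of
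differences of the $\alpha_p^2$ as coordinates, and the monotonicity argument for Theorem \ref{thm:conf} come from
\cite{CRT26}, which follows the plan of \cite{ORS26a}. Our logarithmic substitution is the Cole--Hopf transformation,
and it is applied to Laplace transforms of point source waves in the numerical method of Beilina and Klibanov
\cite{BK12}. Obtaining rigidity by integrating an equation of Riccati type is an idea of E.~Hopf \cite{Hopf48}. A
positivity similar to ours gives the Burnett tensor its sign in homogenization \cite{COV06}. We know of no earlier use
of these devices for the present rigidity question.

Section \ref{sec:forward} deals with the forward problem, and Section \ref{sec:main} proves the theorems. The operator
in Theorem \ref{thm:A} need not be symmetric, so that theorem needs one more proposition, which rests on Tataru's
unique continuation theorem. It is in the appendix and plays no part in the other three theorems.

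\section{The forward problem}\label{sec:forward}

We use the standard theory of the Cauchy problem for an admissible $\Lc$; see, for example, \cite{Bar15}. If a
distribution $G$ vanishes for $t<0$, then $\Lc u=G$ has exactly one solution vanishing for $t<0$. This solution is
smooth if $G$ is, and its support spreads from that of $G$ with speed at most one in the metric $g$.

The cylinder $\pa B\times\R$ is noncharacteristic, so near it $U_p$ is a smooth function of $|x|$ with values in the
distributions on $\mathbb{S}^2\times\R$ \cite[Theorem 4.4.8]{H1}. Thus the trace in \eqref{eq:data} exists and commutes
with convolution in $t$, which we denote by $*$. This lets us replace $U_p$ by a smooth pulse.

\begin{proposition}\label{prop:ext}
Suppose $\Lc$ is admissible and \eqref{eq:data} holds. For $\ep>0$ and $\chi\in C_c^\infty((0,\ep))$ with $\chi\geq0$,
$\int\chi=1$, put
\[
w := U_p*\chi', \qquad w_0 := \frac{\chi(t-r)}{r}.
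\]
Then $w-w_0$ is smooth on $\R^3\times\R$ and vanishes on $(\R^3\setminus B)\times(-\infty,T)$.
\end{proposition}

\begin{proof}
We have $\Lc w=4\pi\chi(t)\delta(x-p)=(\pa_t^2-\Delta)w_0$. So $z:=w-w_0$ vanishes for $t<0$ and satisfies
$\Lc z=(\Ec-\Delta)w_0$. The right side is smooth and supported in $\Bbar\times\R$. Hence $z$ is smooth, has compact
support in $x$ on bounded time intervals, and solves $z_{tt}=\Delta z$ outside $B$. Since $\chi$ is supported in $t>0$,
convolving \eqref{eq:data} with $\chi'$ gives $z=0$ on $\pa B\times(-\infty,T)$. Therefore the energy
$\int_{|x|>1}(z_t^2+|\nabla z|^2)\,dx$ is constant for $t<T$. It is zero for $t<0$, so $z=0$ outside $B$ for $t<T$.
\end{proof}

\section{Proofs of the theorems}\label{sec:main}

We write $\la df,dh\ra := a_{ij}\pa_if\,\pa_jh$ and $\|df\|^2:=\la df,df\ra$, and keep $\nabla$ and $|\cdot|$ for the
Euclidean gradient and norm. By the maximum principle we mean its weak form: a solution of $\Ec f=0$ in $B$, smooth on
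$\Bbar$, attains its extreme values on $\pa B$.

\subsection{The three key propositions}

\begin{definition}
A {\em phase} for $p\in\R^3\setminus\Bbar$ is a smooth positive function $\alpha$ on $\R^3\setminus\{p\}$ such that
\[
\|d\alpha\|^2=1, \qquad \Ec\,\alpha^{-1}=0, \qquad \alpha=r \ \text{ outside } B.
\]
\end{definition}

The first proposition turns the data into solutions of elliptic equations, the second extracts a phase from these
solutions, and the third builds the isometry from the phases.

\begin{proposition}\label{prop:laplace}
Suppose $\Lc$ is symmetric and \eqref{eq:data} holds with $T>|p|+1$. Then there are real functions $u_s(x)$, smooth in
$(x,s)\in(\R^3\setminus\{p\})\times\R$, with
\begin{equation}\label{eq:us}
\Ec u_s=s^2u_s \quad\text{in } B, \qquad u_s=\frac{e^{-sr}}{r} \quad\text{outside } B.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:phase}
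If $\Lc$ is symmetric and there are functions $u_s$ as in Proposition \ref{prop:laplace}, then $p$ has a phase.
\end{proposition}

\begin{proposition}\label{prop:iso}
Suppose $\Lc$ is admissible, $\Pc\subset\R^3\setminus\Bbar$ lies on no quadric, and every $p\in\Pc$ has a phase. Then
there is a diffeomorphism $\Psi$ of $\R^3$, equal to the identity outside $B$, with $\Psi^*g_{Eucl}=g$ and $\Ec\Psi=0$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:rho}}

Propositions \ref{prop:laplace} and \ref{prop:phase} give a phase $\alpha$. The functions $\alpha^{-1}$ and $r^{-1}$ are
harmonic in $B$ and agree on $\pa B$, so $\alpha=r$. Then $1=\|d\alpha\|^2=\rho|\nabla r|^2=\rho$. \qed

\subsection{Proof of Theorem \ref{thm:g}}

The first assertion follows by applying the three propositions in turn. It remains to check that $\Pc_0$ lies on no
quadric.

Let $Q$ be a polynomial of degree at most two vanishing on $\Pc_0$, with quadratic part $q^TMq$, where $M$ is symmetric.
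Taking a second difference shows that $h^TMh=0$ whenever $\Pc_0$ contains three points $q-h,\,q,\,q+h$. With indices
taken modulo $3$ and $\sigma=e_1+e_2+e_3$, it contains the triples
\[
2e_{i+1},\ \ e_i+2e_{i+1},\ \ 2e_i+2e_{i+1} \qquad\text{and}\qquad 2e_i,\ \ \sigma,\ \ 2\sigma-2e_i .
\]
The first kind gives $M_{ii}=0$ for each $i$. The second then gives $M_{jk}=M_{ij}+M_{ik}$ for distinct $i,j,k$, and
adding two such relations shows that $M=0$. So $Q$ is affine. It vanishes at the non-coplanar points
$2e_1,2e_2,2e_3,\sigma$, hence $Q=0$. \qed

\subsection{Proof of Theorem \ref{thm:A}}

By Proposition \ref{prop:nonsym} in the appendix, every $p\in\Pc$ has a phase, so Proposition \ref{prop:iso} applies.
Since $b=0$, the components of $\Psi(x)-x$ are annihilated by $\Ec$, and they vanish on $\pa B$. By the maximum
principle $\Psi$ is the identity, so $A=I$. \qed

\subsection{Proof of Theorem \ref{thm:conf}}

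Propositions \ref{prop:laplace} and \ref{prop:phase} give a phase $\alpha$. Here this means that
$|\nabla\alpha|=\rho^{1/2}$ and $\nabla\cdot(\rho^{1/2}\nabla\alpha^{-1})=0$. So $\xi:=\nabla\log\alpha$ satisfies
$\nabla\cdot(|\xi|\xi)=0$, as does $\eta:=\nabla\log r$. Multiply the difference of these two equations by
$\log\alpha-\log r$, which vanishes on $\pa B$, and integrate by parts:
\[
0=\int_B(|\xi|\xi-|\eta|\eta)\cdot(\xi-\eta)\,dx
=\frac12\int_B(|\xi|+|\eta|)\left(|\xi-\eta|^2+(|\xi|-|\eta|)^2\right)dx .
\]
Hence $\xi=\eta$, so $\alpha=r$ and $\rho=1$. \qed

\subsection{Proof of Proposition \ref{prop:laplace}}

Take $w,w_0$ as in Proposition \ref{prop:ext}, with $\ep$ so small that $T_0:=|p|+1+\ep<T$. Their energies in $B$,
\[
E(t):=\int_B(w_t^2+\|dw\|^2)\,m\,dx, \qquad E_0(t):=\int_B\left((\pa_tw_0)^2+|\nabla w_0|^2\right)dx,
\]
vanish for $t<0$. By Proposition \ref{prop:ext}, $w$ and $w_0$ agree to first order on $\pa B$ for $t<T$. Since $A=I$
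and $m=1$ on $\pa B$, we get
\[
E'(t)=2\int_{\pa B}w_t\,\pa_\nu w\,dS=2\int_{\pa B}\pa_tw_0\,\pa_\nu w_0\,dS=E_0'(t), \qquad t<T.
\]
Thus $E=E_0$ for $t<T$. For $T_0<t<T$ we have $w_0=0$ on $\Bbar$, so $E(t)=0$ and $w=0$ on $\pa B$. Therefore
\begin{equation}\label{eq:leaves}
w=0 \qquad\text{on } \Bbar\times(T_0,T).
\end{equation}
Put $\hat\chi(s):=\int e^{-st}\chi(t)\,dt>0$ and
\[
u_s(x):=\frac{e^{-sr}}{r}+\frac1{\hat\chi(s)}\int_0^Te^{-st}(w-w_0)(x,t)\,dt .
\]
By Proposition \ref{prop:ext}, this is smooth in $(x,s)$ and equals $e^{-sr}/r$ outside $B$. For $x\in B$ we have
$\int_0^Te^{-st}w_0\,dt=\hat\chi(s)e^{-sr}/r$, so $\hat\chi(s)u_s=\int_0^Te^{-st}w\,dt$. Apply $\Ec$, use $\Ec w=w_{tt}$,
and integrate by parts twice in $t$. There are no boundary terms, by \eqref{eq:leaves} and because $w=0$ for $t<0$. We
obtain $\Ec u_s=s^2u_s$ in $B$. \qed

\subsection{Proof of Proposition \ref{prop:phase}}

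Let $v:=u_0$. By \eqref{eq:us} and the maximum principle, $v>0$ on $\Bbar$. So $u_s>0$ on $\R^3\setminus\{p\}$ for
small $|s|$, and we consider only such $s$. The function $\log(u_s/v)$ is smooth in $(x,s)$ and vanishes at $s=0$.
Hence
\[
u_s=v\,e^{-s\phi_s},
\]
where $\phi_s(x)$ is smooth in $(x,s)$, also at $s=0$, and $\phi_s=r$ outside $B$. We show that $\alpha:=\phi_0$ is a
phase.

Since $\Ec v=0$, we have on $B$
\[
\Dc f:=v^{-1}\Ec(vf)=(v^2m)^{-1}\pa_i(v^2m\,a_{ij}\pa_jf).
\]
So, with $d\mu:=v^2m\,dx$, we have $\int_Bh\,\Dc f\,d\mu=-\int_B\la df,dh\ra\,d\mu$ whenever $f$ or $h$ vanishes outside
$B$. Equation \eqref{eq:us} reads $\Dc e^{-s\phi_s}=s^2e^{-s\phi_s}$, that is,
\begin{equation}\label{eq:riccati}
\Dc\phi_s=s\left(\|d\phi_s\|^2-1\right) \qquad\text{in } B.
\end{equation}
This holds at $s=0$ too, by continuity, so $\Dc\alpha=0$. As $\phi_s-\alpha$ vanishes outside $B$,
\[
0=\int_B\Dc(\phi_s-\alpha)\,d\mu=s\int_B\left(\|d\phi_s\|^2-1\right)d\mu .
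\]
Thus $\int_B\|d\phi_s\|^2\,d\mu=\mu(B)$ for $s\neq0$, and by continuity also for $s=0$. Further, $\Dc\alpha=0$ gives
$\int_B\la d\alpha,d(\phi_s-\alpha)\ra\,d\mu=0$. Consequently
\[
\int_B\|d(\phi_s-\alpha)\|^2\,d\mu=\int_B\|d\phi_s\|^2\,d\mu-\int_B\|d\alpha\|^2\,d\mu=0 .
\]
So $\phi_s=\alpha$, and \eqref{eq:riccati} with $s\neq0$ yields $\|d\alpha\|^2=1$ in $B$.

Finally, $\Ec(v\alpha)=v\,\Dc\alpha=0$ in $B$ and $v\alpha=1$ on $\pa B$, so $v\alpha=1$ by the maximum principle. Hence
$\alpha>0$ and $\Ec\alpha^{-1}=\Ec v=0$ in $B$. Outside $B$ the required properties hold because $\alpha=r$. \qed

\subsection{Proof of Proposition \ref{prop:iso}}

Let $\alpha_p$ be a phase for $p\in\Pc$. The function $f_p:=\alpha_p^2$ is smooth on $\R^3$, since it equals $|x-p|^2$
outside $B$. By the chain rule, $0=\Ec\alpha_p^{-1}=-\alpha_p^{-2}\Ec\alpha_p+2\alpha_p^{-3}$, so
$\alpha_p\Ec\alpha_p=2$. Therefore
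\begin{equation}\label{eq:fp}
\Ec f_p=6, \qquad \|df_p\|^2=4f_p \qquad\text{on } \R^3.
\end{equation}

The set $\Pc$ lies in no plane, so it contains four affinely independent points. Define smooth maps $F:\R^3\to\R$ and
$\Psi:\R^3\to\R^3$ by requiring that
\begin{equation}\label{eq:affine}
f_p=F-2p\cdot\Psi+|p|^2
\end{equation}
for these four $p$. This is an invertible linear system for $(F,\Psi)$ with constant coefficients. Outside $B$ its
solution is $(|x|^2,x)$, and applying $\Ec$ to the system gives $(\Ec F,\Ec\Psi)=(6,0)$. For any other $p\in\Pc$, the
difference of the two sides of \eqref{eq:affine} is annihilated by $\Ec$ and vanishes outside $B$. So, by the maximum
principle, \eqref{eq:affine} holds for every $p\in\Pc$.

Now fix $x$ and consider the polynomial of degree at most two
\[
Q(q):=\|dF-2q_i\,d\Psi_i\|^2-4\left(F-2q\cdot\Psi+|q|^2\right), \qquad q\in\R^3.
\]
By \eqref{eq:fp} and \eqref{eq:affine} it vanishes on $\Pc$, so it is zero. Its quadratic part is
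$4q_iq_j(\la d\Psi_i,d\Psi_j\ra-\delta_{ij})$, hence the Jacobian matrix $\Psi'$ satisfies $\Psi'A\,\Psi'^{\,T}=I$. Thus
$\Psi'$ is invertible and $g=\Psi'^{\,T}\Psi'=\Psi^*g_{Eucl}$.

The local diffeomorphism $\Psi$ is proper, being the identity outside $B$, so it is a covering map. As $\R^3$ is simply
connected, $\Psi$ is a diffeomorphism. \qed

\appendix

\section{Operators which are not symmetric}

This appendix is needed only for Theorem \ref{thm:A}. Let $d_g$ be the distance for $g=A^{-1}$. We use Tataru's theorem
\cite{Tat95} in its standard global form; see \cite[Appendix A]{SU09} and, for lower order terms, \cite{BKL16} and
\cite[Section 6]{LL19}.

\begin{quote}
{\em Let $\Lc$ be admissible and let $w$ be a smooth solution of $\Lc w=0$ on $\R^3\times(t_1,t_2)$ which vanishes near
$\{y\}\times(t_1,t_2)$. Then $w(x,t)=0$ whenever $t_1+d_g(x,y)<t<t_2-d_g(x,y)$.}
\end{quote}

As in \cite{CRT26}, we show that $U_p$ is stationary behind its front. Here this is done without first proving that
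the front is smooth.

\begin{proposition}\label{prop:nonsym}
If $\Lc$ is admissible and \eqref{eq:data} holds with $T>4\sqrt{g_{max}}-1+|p|$, then $p$ has a phase.
\end{proposition}

\begin{proof}
Any two points of $\Bbar$ are within distance $\kappa:=2\sqrt{g_{max}}\geq2$. Put $T_1:=|p|-1+\kappa$ and
$T_2:=T-\kappa>T_1$. Define $\alpha:=d_g(p,\cdot)$ in $B$ and $\alpha:=r$ outside $B$. Both $\alpha$ and $r$ are at most
$T_1$ on $\Bbar$.

We first check that $U_p$ is a function. Let $Z:=U_p*H$ and $Z_0:=(t-r)_+/r$, and take
$\theta\in C_c^\infty(\R^3\setminus\Bbar)$ equal to $1$ near $p$. Then
$\Lc(Z-\theta Z_0)=2\nabla\theta\cdot\nabla Z_0+Z_0\Delta\theta$ is in $L^2_{loc}$. The basic energy estimate gives
$Z-\theta Z_0\in H^1_{loc}$, so $U_p=Z_t\in L^2_{loc}$.

Let $w$ be as in Proposition \ref{prop:ext}. It is a smooth solution of $\Lc w=0$ for $t>\ep$, and $w\to\pa_tU_p$ in
distributions as $\ep\to0$. In particular $U_p=H(t-r)/r$ outside $B$ for $t<T$. Given $x\in B$, take a minimizing
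geodesic from $p$ to $x$, and a point $y\neq p$ on it before it first meets $\Bbar$. Then $|y-p|+d_g(y,x)=\alpha(x)$,
and $w=w_0=0$ near $\{y\}\times(|y-p|+\ep,T)$. Apply Tataru's theorem and let $y$ tend to the point of entry into
$\Bbar$. This gives $w(x,t)=0$ for $\alpha(x)+\ep<t<T_2$.

Letting $\ep\to0$, we find that $\pa_tU_p=0$ on $\{x\in B,\ \alpha(x)<t<T_2\}$. Also $U_p=0$ on
$\{x\in B,\ t<\alpha(x)\}$, by finite speed of propagation. So there is a $v\in L^2_{loc}(\R^3)$, equal to $1/r$ outside
$B$, such that almost everywhere in $t<T_2$
\[
U_p=v(x)H(t-\alpha(x)), \qquad Z=v(x)\,(t-\alpha(x))_+ .
\]

Fix $\tau\in(T_1,T_2)$ and let $\Omega:=\{0<r<\tau\}$, a neighborhood of $\Bbar$. On $\Omega\times(\tau,T_2)$ we have
$Z=tv-v\alpha$ and $\Lc Z=0$, hence $\Ec v=\Ec(v\alpha)=0$ on $\Omega$. By elliptic regularity, $v$ and $v\alpha$ agree
almost everywhere with smooth functions. For these the maximum principle gives $v>0$ and $v\alpha=1$. As $\alpha$ is
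continuous in $B$, we have $\alpha=1/v$ at every point other than $p$. So $\alpha$ is smooth and positive there, and
$\Ec\alpha^{-1}=0$. Finally, $\|d\alpha\|=1$ in $B$, because $d_g(p,\cdot)$ is $1$-Lipschitz for $d_g$ and grows at unit
rate along minimizing geodesics from $p$.
\end{proof}

\end{document}
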